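\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,left=2.8cm,right=2.8cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A characterization of Anomalous Dissipation]{A characterization of Anomalous Dissipation\\ for autonomous planar flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

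\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a bounded autonomous Hamiltonian vector field $u$ on $\TT^2$ to induce anomalous dissipation. The condition involves neither time nor diffusivity: the operator $u\cdot\nabla$ must have an approximate Jordan chain of finite energy that charges the critical set. It replaces the Sard-type condition conjectured by Bagnara, Boutros, De Lellis and Mayboroda and disproved by Pappalettera. We also show that a single initial datum, the indicator of the critical set, always detects the anomaly, and that the anomaly is absent exactly when the zero-noise trajectories are periodic. The method yields a geometric sufficient condition of Whitney type, and an exact criterion for vanishing diffusivity to select the canonical flow.
\end{abstract}

\maketitle

\section{Introduction}

Let $H:\TT^2\to\R$ be Lipschitz and let $u:=\nabla^\perp H=(-\partial_2H,\partial_1H)$, with $u:=0$ where $H$ is not differentiable. Every bounded, autonomous, divergence-free field with zero mean on $\TT^2=\R^2/\mathbb Z^2$ has this form. We consider the parabolic solutions of
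\begin{equation}\label{eq:ad}
\partial_t\theta^\kappa+u\cdot\nabla\theta^\kappa=\kappa\Delta\theta^\kappa,\qquad \theta^\kappa_0=\theta_0\in L^2(\TT^2).
\end{equation}
Throughout, $\|\cdot\|$ is the $L^2$ norm. We say that $u$ admits \emph{anomalous dissipation} if, for some $\theta_0$ and some $T<\infty$,
\begin{equation}\label{eq:anomaly}
\limsup_{\kappa\downarrow0}\,\kappa\int_0^T\|\nabla\theta^\kappa_t\|^2\,dt>0 .
\end{equation}
The horizon $T$ is always left free. Equivalently, some multiple of $u$ satisfies \eqref{eq:anomaly} with $T=1$.

Many time-dependent fields with this property are known, see for instance \cite{DEIJ22,CCS23,EL24,AV25}. Autonomous planar fields are more rigid, and their inviscid theory is complete. Let
\[
S:=\{x\in\TT^2:u(x)=0\}
\]
be the critical set, and let $E^*$ be the union of the connected components of level sets of $H$ that are not single points. Alberti, Bianchini and Crippa \cite{ABC14} proved that bounded solutions of \eqref{eq:ad} with $\kappa=0$ are unique if and only if $H$ has the \emph{weak Sard property}
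\[
H_\sharp(\one_{S\cap E^*}\mathscr L^2)\perp\mathscr L^1 .
\]

No such description was available for anomalous dissipation. The weak Sard property rules it out \cite{Ro24}, \cite[Remark 1.3]{JS24}. Johansson and Sorella \cite{JS24} constructed a H\"older field that fails the property and dissipates anomalously. Bagnara, Boutros, De Lellis and Mayboroda \cite{BBDM26} then conjectured that anomalous dissipation is equivalent to the failure of a Sard-type property. Pappalettera \cite{Pa26} refuted this with a H\"older field that fails the weak Sard property and does not dissipate. The criteria behind the two examples each work in one direction only, and they leave open which fields dissipate. We answer this question for all Lipschitz Hamiltonians.

Write $\|f\|_{-1}:=\sup\{\int f\psi:\|\nabla\psi\|\le1\}$, which is infinite unless $f$ has zero mean.

\begin{definition}\label{def:chain}
A sequence $(\varphi_n,\tau_n)\in H^1\times H^1$ with $\sup_n\|\varphi_n\|<\infty$ is a \emph{Jordan chain of finite energy} if the numbers
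\[
a_n:=\|\nabla\varphi_n\|+\|\nabla\tau_n\|,\qquad b_n:=\|u\cdot\nabla\varphi_n\|_{-1}+\|u\cdot\nabla\tau_n-\varphi_n\|_{-1}
\]
satisfy $b_n\to0$ and $\sup_na_nb_n<\infty$. The chain \emph{charges $S$} if $\liminf_n|\int_S\varphi_n|>0$.
\end{definition}

Such a sequence approximately solves $u\cdot\nabla\tau=\varphi$, $u\cdot\nabla\varphi=0$. Integration by parts gives $\|\varphi_n\|^2\le a_nb_n$, which expresses the fact that a skew-symmetric operator has no Jordan blocks. A chain that charges $S$ saturates this inequality up to a constant while $b_n\to0$.

We also introduce the energy
\begin{equation}\label{eq:energy}
\cE_\kappa(\varphi):=\kappa\|\nabla\varphi\|^2+\kappa^{-1}\|u\cdot\nabla\varphi\|_{-1}^2
\end{equation}
and the stationary diffusion
\begin{equation}\label{eq:sde}
dX_t=-u(X_t)\,dt+\sqrt{2\kappa}\,dW_t,\qquad X_0\text{ uniform on }\TT^2 .
\end{equation}
A \emph{zero-noise limit} is a limit in law of \eqref{eq:sde} along a sequence $\kappa_n\to0$. Constant trajectories count as periodic.

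\begin{theorem}\label{thm:main}
For every Lipschitz $H:\TT^2\to\R$ the following are equivalent.
\begin{enumerate}
\item[(i)] $u$ admits anomalous dissipation.
\item[(ii)] There is a Jordan chain of finite energy that charges $S$.
\item[(iii)] \eqref{eq:anomaly} holds for the datum $\theta_0=\one_S$ and some $T<\infty$.
\item[(iv)] The minimizers $\varphi_\kappa$ of $\|\varphi-\one_S\|^2+\cE_\kappa(\varphi)$ satisfy $\limsup_{\kappa\downarrow0}\cE_\kappa(\varphi_\kappa)>0$.
\item[(v)] In some zero-noise limit the trajectory is non-periodic with positive probability.
\end{enumerate}
In particular, $u$ admits anomalous dissipation if and only if $-u$ does.
\end{theorem}

Proposition \ref{prop:sequence} gives the corresponding statement along any prescribed sequence of diffusivities.

The condition in (ii) is analytic, but the method also gives a criterion that can be read off from $H$. Whitney \cite{Wh35} found a $C^1$ function that is not constant on a connected set of critical points. The conjecture of \cite{BBDM26} predicts the right behaviour when Sard's theorem fails in a quantitative version of this way.

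\begin{theorem}\label{thm:whitney}
Let $H$ be Lipschitz. Suppose that there are $c,K>0$, radii $r_n\to0$, and connected sets $\Sigma_n$ in a fixed closed disc of radius less than $1/2$, such that
\[
\osc_{\Sigma_n}H\ge c,\qquad \osc_{B_{r_n}(x)}H\le Kr_n^2\quad\text{for every }x\in\Sigma_n .
\]
Then $u$ admits anomalous dissipation.
\end{theorem}

Nothing else is assumed on the streamlines or on the stochastic trajectories. We do not claim that this condition is necessary. In Section \ref{ssec:example} we verify it for a field in $\bigcap_{\alpha<1}C^\alpha$, which gives a short new proof of the existence theorem of \cite{JS24}.

Our last result concerns selection, which can fail for time-dependent fields \cite{CCS23,HT23}. Outside a null set of levels, $E^*$ is partitioned into simple closed curves, the \emph{streamlines} (Lemma \ref{lem:stream}). We say that $\varphi\in L^2$ is \emph{constant along streamlines} if some Borel representative is constant on each of them. Let $\Pi$ be the orthogonal projection onto these functions.

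A zero-noise limit is \emph{canonical} if almost every trajectory is constant or periodic with one revolution per period, and the time average of each $f\in L^2$ almost surely equals $\Pi f(X_0)$. Particles then divide their time along a streamline, critical points included, according to the conditional Lebesgue measure. This is how the flow selected in \cite{Pa26} moves.

Finally, a \emph{steady state} is a function $\varphi\in L^2$ with $\dv(u\varphi)=0$. It has \emph{finite energy} if it is a weak $L^2$ limit of functions $\varphi_n\in H^1$ with $\sup_n\|\nabla\varphi_n\|\,\|u\cdot\nabla\varphi_n\|_{-1}<\infty$.

\begin{theorem}\label{thm:selection}
Let $H$ be Lipschitz. All zero-noise limits are canonical if and only if every steady state of finite energy is constant along streamlines. In that case the zero-noise limit is unique, $\theta^\kappa_t$ converges weakly as $\kappa\downarrow0$ for all $\theta_0$ and $t$, and there is no anomalous dissipation.
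\end{theorem}

For comparison, the weak Sard property fails exactly when the steady state $\one_S$ is not constant along streamlines. Vanishing diffusivity detects only those steady states that have finite energy.

\subsection{Idea of the proof}
Two properties of an observable $f$ drive the argument. If $f$ has bounded energy \eqref{eq:energy}, then its correlation with a datum that is not dissipated stays constant in time. If $f=u\cdot\nabla\tau-\kappa\Delta\tau$ with $\kappa\|\nabla\tau\|^2$ bounded, then $\int_0^tf(X_s)\,ds$ equals an increment of $\tau$ plus a martingale of size $\sqrt t$.

The planar structure enters through a pointwise inequality (Lemma \ref{lem:flux}). Away from $S$, the function $\tau$ is Lipschitz along streamlines and varies across them only on the scale $\sqrt\kappa$, in an averaged sense. Since the diffusion changes $H$ by just $\sqrt{\kappa t}$, a particle that comes back to a region where $u\neq0$ finds a controlled value of $\tau$, whatever happened near $S$ in between. Hence $f$ has zero time average along moving particles. The functions $\varphi_n$ of a Jordan chain have both properties, and if $\one_S$ is not dissipated this forces $\int_S\varphi_n\to0$.

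Conversely, if no chain charges $S$, the problem in (iv) produces a function $\tau$ with $\kappa\|\nabla\tau\|^2\to0$. It acts as a clock and forces all revolutions of a particle to take the same time. The future of a periodic trajectory is determined by its past, so the Markov property leaves no room for randomness. The fluctuation--dissipation relation of Drivas and Eyink \cite{DE17}, also used in \cite{JS24}, then excludes the anomaly.

The energy \eqref{eq:energy}, and the device of pairing an equation with its adjoint, come from the variational theory of effective diffusivity of Cherkaev and Gibiansky \cite{CG94} and Fannjiang and Papanicolaou \cite{FP94}. The use of $H^{-1}$ norms for additive functionals goes back to Kipnis and Varadhan \cite{KV86}. Lemma \ref{lem:flux} is modelled on the pointwise Sobolev inequalities in \cite{Ha96}.

\subsection{Organization of the paper}
Section \ref{sec:energy} studies the energy and its dual, and Section \ref{sec:boxes} contains the planar geometry. Zero-noise limits are analysed in Section \ref{sec:limits}. Theorems \ref{thm:main}, \ref{thm:whitney} and \ref{thm:selection} are proved in Sections \ref{sec:char}, \ref{sec:whitney} and \ref{sec:selection}.

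\section{The energy and its dual}\label{sec:energy}

Let $\langle\cdot,\cdot\rangle$ be the $L^2$ pairing, and set
\[
A:=u\cdot\nabla,\qquad L:=A-\kappa\Delta,\qquad L^*=-A-\kappa\Delta,\qquad P_t:=e^{-tL},
\]
so that $\theta^\kappa_t=P_t\theta_0$. Since $\langle A\varphi,\varphi\rangle=0$, for $\varphi\in H^1$ we have
\begin{equation}\label{eq:EL}
\cE_\kappa(\varphi)=\kappa^{-1}\|L^*\varphi\|_{-1}^2,\qquad\text{hence}\qquad
|\langle L\theta,\varphi\rangle|\le\sqrt\kappa\,\|\nabla\theta\|\,\cE_\kappa(\varphi)^{1/2}\quad\forall\theta\in H^1.
\end{equation}

\begin{lemma}\label{lem:corr}
For $k\in L^2$ and $\varphi\in H^1$,
\[
\langle k-P_tk,\varphi\rangle^2\le t\,\cE_\kappa(\varphi)\,\kappa\int_0^t\|\nabla P_sk\|^2ds,\qquad
\langle\varphi-P_t\varphi,\varphi\rangle\le t\,\cE_\kappa(\varphi).
\]
\end{lemma}

\begin{proof}
For the first bound, integrate \eqref{eq:EL} in time with $\theta=P_sk$. For the second, take $k=\varphi$ and use
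\[
\kappa\int_0^t\|\nabla P_s\varphi\|^2ds=\tfrac12\bigl(\|\varphi\|^2-\|P_t\varphi\|^2\bigr)\le\langle\varphi-P_t\varphi,\varphi\rangle .\qedhere
\]
\end{proof}

For $f\in L^2$ with zero mean, the Lax--Milgram theorem gives a unique zero-mean solution $L^{-1}f\in H^1$ of $L\tau=f$. It lies in $H^2$ because $u$ is bounded. We define the \emph{dual energy}
\[
\cE^*_\kappa(f):=\kappa\|\nabla L^{-1}f\|^2 .
\]

\begin{lemma}\label{lem:dual}
For every $\tau_0\in H^1$,
\[
\cE^*_\kappa(f)\le\kappa\|\nabla\tau_0\|^2+\kappa^{-1}\|f-A\tau_0\|_{-1}^2 .
\]
For $\tau_0=L^{-1}f$ the right-hand side equals $2\cE^*_\kappa(f)$.
\end{lemma}

\begin{proof}
Let $L\tau=f=L^*\tau^*$. Then $\kappa\|\nabla\tau\|^2=\langle f,\tau\rangle=\langle\tau^*,f\rangle=\kappa\|\nabla\tau^*\|^2$. The function $\varphi:=(\tau+\tau^*)/2$ satisfies $A\varphi=\kappa\Delta(\tau-\tau^*)/2$. The parallelogram law therefore gives $\cE_\kappa(\varphi)=\cE^*_\kappa(f)=\langle f,\varphi\rangle$. Now write $\langle f,\varphi\rangle=-\langle\tau_0,A\varphi\rangle+\langle f-A\tau_0,\varphi\rangle$ and apply Cauchy--Schwarz. The last claim follows from $f-A\tau=-\kappa\Delta\tau$.
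\end{proof}

For $f\in L^2$ let $J_\kappa f\in H^1$ be the minimizer of $\|\varphi-f\|^2+\cE_\kappa(\varphi)$. This is the resolvent of a closed non-negative quadratic form. Thus $J_\kappa$ is self-adjoint on $L^2$, with $0\le J_\kappa\le1$ and $J_\kappa1=1$.

\begin{lemma}\label{lem:J}
For every $f\in L^2$,
\[
\cE_\kappa^*(f-J_\kappa f)=\cE_\kappa(J_\kappa f)=\langle f-J_\kappa f,J_\kappa f\rangle\le\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Put $\varphi:=J_\kappa f$ and $\tau:=\kappa^{-1}(-\Delta)^{-1}L^*\varphi\in H^1$. By \eqref{eq:EL}, the Euler--Lagrange equation is $\langle f-\varphi,\psi\rangle=\langle\tau,L^*\psi\rangle$ for all $\psi\in H^1$. Hence $L\tau=f-\varphi$, and $\kappa\|\nabla\tau\|^2=\cE_\kappa(\varphi)$ by the definition of $\tau$. Taking $\psi=\varphi$ gives the rest.
\end{proof}

\section{Streamlines and flow boxes}\label{sec:boxes}

\subsection{Streamlines}
We use the following result \cite[Theorem 2.5]{ABC13}. Let $K:\R^2\to\R$ be Lipschitz with compact support. Then for a.e.\ $h$:
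\begin{itemize}
\item $\mathscr H^1(K^{-1}(h))<\infty$, and $\nabla K$ exists and is non-zero $\mathscr H^1$-a.e.\ on $K^{-1}(h)$;
\item each component of $K^{-1}(h)$ that is not a point is a simple closed curve, with an injective Lipschitz parametrization $\gamma$ on a circle such that $\gamma'=-(\nabla^\perp K/|\nabla K|)(\gamma)$ a.e.
\end{itemize}
We apply it to $K=\chi_mH$, $m\in\mathbb N$, where $H$ is extended periodically and $\chi_m$ is a smooth cutoff equal to $1$ on $B_m$. Fix a Borel null set $N\subset\R$ that contains all the exceptional levels and carries the singular part of $H_\sharp\mathscr L^2$. The set $E^*$ is Borel, since the points whose component has diameter at least $1/m$ form a closed set. Put $E:=E^*\setminus H^{-1}(N)$.

\begin{lemma}\label{lem:stream}
Through each $x\in E$ passes exactly one Lipschitz curve $\gamma:\R\to H^{-1}(H(x))$ with $\gamma(0)=x$ and, for a.e.\ $s$, $u(\gamma)\ne0$ and $\gamma'=-(u/|u|)(\gamma)$. It is periodic, with minimal period $\Lambda$, and injective modulo $\Lambda$. Every Lipschitz solution $X:[0,\infty)\to H^{-1}(H(x))$ of $\dot X=-u(X)$ with $X_0=x$ satisfies
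\[
X_t=\gamma(\sigma_t),\qquad\sigma_t:=\int_0^t|u(X_s)|\,ds .
\]
\end{lemma}

The images of these curves are the streamlines. They partition $E$.

\begin{proof}
Lift to the plane and take $m$ large. The point $x$ lies on one of the simple closed curves $\gamma_m$ associated with $\chi_mH$. On a bounded time interval $X$ stays in $B_m$ and on this curve, so $X_t=\gamma_m(\sigma_t)$ with $\sigma$ continuous and $\sigma_0=0$. The image $X([s,t])$ contains the arc between $\sigma_s$ and $\sigma_t$, so $\sigma$ is Lipschitz.

A Lipschitz function has zero derivative a.e.\ on the preimage of a null set. Hence the chain rule applies at a.e.\ $t$ with $\dot\sigma_t\ne0$, and gives $\dot\sigma_t=|u(X_t)|$. If $\dot\sigma_t=0$, then $\dot X_t=0$, and the same identity holds a.e.

The same argument applies to $u/|u|$ in both time directions. It shows that the unit-speed solution through a point is unique, so the curves $\gamma_m$ patch together into a curve $\gamma$ defined on $\R$. On $\TT^2$ this curve is not injective, because the level set has finite length. By uniqueness it is periodic, and injective modulo its minimal period.
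\end{proof}

\subsection{A pointwise inequality}
Let $B=I\times I'$ be a closed rectangle with rational vertices and diameter less than $1/2$. Suppose that, for rational $h_0$ and $c>0$, we have $H\ge h_0+2c$ on its top side and $H\le h_0-2c$ on its bottom side. The associated \emph{flow box} is the Borel set $Q$ of those $x\in B$ for which $\operatorname{dist}(x_1,\partial I)>c$, $|H(x)-h_0|<c$, and
\begin{equation}\label{eq:transversal}
|H(x_1,y_2)-H(x)|\ge c\,|y_2-x_2|\qquad\forall y_2\in I' .
\end{equation}
We also allow the variants with top and bottom, or the two coordinates, exchanged. They differ only by signs in what follows.

These countably many boxes cover $S^c$. Indeed, if $\partial_2H(x)>0$, then \eqref{eq:transversal} holds for a short interval $I'$ around $x_2$. The conditions on the top and bottom sides then hold for a short interval $I$, after decreasing $c$.

\begin{lemma}\label{lem:flux}
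Let $Q$ be a flow box and $\kappa<c^2$. Let $f\in L^2$ have zero mean, and put $\tau:=L^{-1}f$ and $e:=\cE^*_\kappa(f)^{1/2}$. There are functions $g,\tilde g\ge0$ on $Q$ such that, for all $x,x'\in Q$,
\begin{equation}\label{eq:flux}
|\tau(x)-\tau(x')|\le|x-x'|\,g(x')+\tilde g(x')+\Bigl(1+\frac{|H(x)-H(x')|}{\sqrt\kappa}\Bigr)\tilde g(x),
\end{equation}
and, for all $\lambda>0$ and with $C$ depending only on $H$ and $Q$,
\[
\mathscr L^2(g>\lambda)\le C(\|f\|+e)/\lambda,\qquad\mathscr L^2(\tilde g>\lambda)\le Ce/\lambda .
\]
\end{lemma}

\begin{proof}
Let $\epsilon:=\sqrt\kappa$, and let $\eta_\epsilon$ be a standard mollifier on $\R$ supported in $(-\epsilon,\epsilon)$. Let $\Omega$ be the rectangle of pairs $(s,h)$ with $s\in I$, $\operatorname{dist}(s,\partial I)>c$ and $|h-h_0|<c$. For $(s,h)\in\Omega$ set
\[
\zeta_{s,h}(y):=\eta_\epsilon(y_1-s)\,\eta_\epsilon(H(y)-h),\qquad
\mathcal T(s,h):=\int_B\tau\,\partial_2H\,\zeta_{s,h}\,dy .
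\]
The function $\zeta_{s,h}$ vanishes near $\partial B$. Integrating first in $y_2$ gives $\int_B\partial_2H\,\zeta_{s,h}\,dy=1$.

\emph{Step 1}. We estimate the derivatives of $\mathcal T$. We have $\partial_2H\,\partial_h\zeta=-\partial_2\zeta$. Since $u\cdot\nabla H=0$, we also have $\partial_2H\,\partial_s\zeta=u\cdot\nabla\zeta$. Integrating by parts and using $L\tau=f$,
\[
\partial_h\mathcal T=\int_B\partial_2\tau\,\zeta\,dy,\qquad
\partial_s\mathcal T=-\int_Bf\zeta\,dy+\kappa\int_B\nabla\tau\cdot\nabla\zeta\,dy .
\]
For each $y$ it holds $\int_\Omega\zeta\,ds\,dh\le1$ and $\int_\Omega|\nabla\zeta|\,ds\,dh\lesssim\epsilon^{-1}$. Therefore
\begin{equation}\label{eq:T}
\epsilon\|\partial_h\mathcal T\|_{L^1(\Omega)}\le e,\qquad\|\partial_s\mathcal T\|_{L^1(\Omega)}\lesssim\|f\|+e .
\end{equation}

\emph{Step 2}. For $x\in Q$ put $\hat x:=(x_1,H(x))\in\Omega$. By \eqref{eq:transversal} and the Lipschitz bound on $H$, the restriction of $\zeta_{\hat x}$ to $B$ is supported in $B_{C\epsilon}(x)$. Hence
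\[
|\mathcal T(\hat x)-\tau(x)|\le g_0(x):=C\epsilon^{-2}\int_{B_{C\epsilon}(x)}|\tau(y)-\tau(x)|\,dy,\qquad\|g_0\|_{L^1}\lesssim\epsilon\|\nabla\tau\|=e .
\]

\emph{Step 3}. Let $M_s,M_h$ be the uncentred one-dimensional maximal operators in the two variables of $\Omega$. Move from $\hat x$ to $\hat x'$ first in $h$ and then in $s$. This gives
\[
|\mathcal T(\hat x)-\mathcal T(\hat x')|\le|H(x)-H(x')|\,M_h(\partial_h\mathcal T)(\hat x)+|x_1-x_1'|\,M_s(\partial_s\mathcal T)(\hat x').
\]
Thus \eqref{eq:flux} holds with $g(x):=M_s(\partial_s\mathcal T)(\hat x)$ and $\tilde g(x):=g_0(x)+\epsilon M_h(\partial_h\mathcal T)(\hat x)$. By \eqref{eq:transversal}, the image of $\one_Q\mathscr L^2$ under $x\mapsto\hat x$ has density at most $1/c$. The bounds on $g$ and $\tilde g$ now follow from \eqref{eq:T}, the weak $(1,1)$ inequality and Fubini's theorem.
\end{proof}

\section{Zero-noise limits}\label{sec:limits}

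\subsection{Compactness}
Equation \eqref{eq:sde} has a weak solution, unique in law. It is a stationary Markov process with transition semigroup $P_t$. By Lemma \ref{lem:corr},
\begin{equation}\label{eq:incr}
\EE|\varphi(X_t)-\varphi(X_0)|^2\le2t\,\cE_\kappa(\varphi),\qquad\text{in particular}\qquad
\EE|H(X_t)-H(X_0)|^2\le2\kappa t\|u\|^2 .
\end{equation}
Because the marginals are uniform, It\^o's formula extends to $H^2$ functions by approximation. For $\tau=L^{-1}f$ it reads
\begin{equation}\label{eq:ito}
\tau(X_t)-\tau(X_0)=-\int_0^tf(X_s)\,ds+M_t,\qquad\EE M_t^2=2t\,\cE^*_\kappa(f).
\end{equation}

Fix $\kappa_n\to0$, and write $X^n,\cE_n,\cE_n^*,J_n$ for the corresponding objects. Let $f_n$ be bounded in $L^2$, and put $F^n_t:=\int_0^tf_n(X^n_s)\,ds$. The pairs $(X^n,F^n)$ are tight in the space of continuous paths. In this section we pass to a subsequence and to a Skorokhod representation along which
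\begin{equation}\label{eq:limit}
(X^n,F^n)\to(X,F)\qquad\text{almost surely, locally uniformly in time.}
\end{equation}

All the variables $X^n_t$ and $X_t$ are uniform. Approximating by continuous functions, we get $k(X_t^n)\to k(X_t)$ in $L^2(\PP)$ for every $k\in L^2$. Thus $X$ is almost surely a Lipschitz solution of $\dot X=-u(X)$. By \eqref{eq:incr}, $H(X_t)$ is constant in time.

The law of $(X_{t+\cdot},F_{t+\cdot}-F_t)$ does not depend on $t$, and $\EE\int_0^1|\dot F|^2<\infty$. By the ergodic theorem the limits
\[
\bar F:=\lim_{t\to\infty}\frac{F_t}t,\qquad\bar k:=\lim_{t\to\infty}\frac1t\int_0^tk(X_s)\,ds\qquad(k\in L^2)
\]
exist almost surely and in $L^2(\PP)$. For every shift-invariant $Y\in L^2(\PP)$ and every $t$,
\begin{equation}\label{eq:inv}
\EE[k(X_t)Y]=\EE[\bar k\,Y].
\end{equation}
In particular, if $k\ge0$, then almost surely on $\{\bar k=0\}$ we have $k(X_t)=0$ for a.e.\ $t$.

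Let $\cM$ be the event that $X$ is not constant. The following hold almost surely.
\begin{itemize}
\item Outside $\cM$ we have $X_0\in S$.
\item On $\cM$ we have $\overline{|u|}>0$, so $\sigma_t\to\infty$. Also $\overline{\one_Q}>0$ for some flow box $Q$.
\item On $\cM$ we have $X_0\in E$, so Lemma \ref{lem:stream} applies. Indeed $S^c\cap H^{-1}(N)$ is Lebesgue null by the coarea formula, so $X$ spends no time in it, while a non-constant path spends positive time in $S^c$.
\end{itemize}

\subsection{Time averages}

\begin{lemma}\label{lem:conserved}
Suppose that $\sup_n\cE_n(f_n)<\infty$. Let $k\in L^2$ satisfy $\kappa_n\int_0^T\|\nabla P_tk\|^2dt\to0$ for every $T$. Then $\langle k,f_n\rangle\to\EE[k(X_0)\bar F]$.
\end{lemma}

\begin{proof}
By the Markov property and Lemma \ref{lem:corr},
\[
\frac1T\,\EE[k(X^n_T)F^n_T]=\frac1T\int_0^T\langle P_{T-s}k,f_n\rangle\,ds=\langle k,f_n\rangle+o(1).
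\]
Hence $\langle k,f_n\rangle\to\EE[k(X_T)F_T/T]$ for every $T$. Let $T\to\infty$ and use \eqref{eq:inv}.
\end{proof}

\begin{lemma}\label{lem:nodrift}
Suppose that $\sup_n\cE_n^*(f_n)<\infty$. Then $\bar F=0$ almost surely on $\cM$.
\end{lemma}

\begin{proof}
Fix a flow box $Q$ and $\delta>0$. Let $g_n,\tilde g_n$ be given by Lemma \ref{lem:flux}, and let $M^n$ be the martingale in \eqref{eq:ito}. On the event $\{X^n_0,X^n_t\in Q\}$,
\[
|F^n_t|\le|M^n_t|+(g_n+\tilde g_n)(X^n_t)+\Bigl(1+\frac{|H(X^n_t)-H(X^n_0)|}{\sqrt{\kappa_n}}\Bigr)\tilde g_n(X^n_0).
\]
Both $M^n_t$ and the quotient have $L^2(\PP)$ norm $O(\sqrt t)$. The terms $g_n,\tilde g_n$ satisfy weak $L^1$ bounds that are uniform in $n$ and $t$. So the right-hand side divided by $t$ tends to zero in probability as $t\to\infty$, uniformly in $n$. Passing to the limit in $n$,
\[
\lim_{t\to\infty}\PP\bigl(X_0,X_t\in Q,\ |F_t|>\delta t\bigr)=0 .
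\]
With $Y:=\one_{\{|\bar F|>\delta\}}$ it follows that $\EE[Y\one_Q(X_0)\one_Q(X_t)]\to0$. Averaging in $t$ and using \eqref{eq:inv}, we obtain $\EE[Y\,\overline{\one_Q}^{\,2}]=0$. Since $Q$ and $\delta$ are arbitrary, the claim follows.
\end{proof}

\subsection{Periodicity}
Let $\ell_t:=\int_0^t\one_{S^c}(X_s)\,ds$.

\begin{proposition}\label{prop:periodic}
Suppose that $\cE^*_n(f_n)\to0$, and that $F_t=\ell_t-\rho t$ for some random variable $\rho$. Then almost surely $X$ is either constant, or periodic with one revolution per period.
\end{proposition}

\begin{proof}
\emph{Step 1}. Fix a flow box $Q$ and a time $t'$. For each $t$, by \eqref{eq:ito}, \eqref{eq:incr} and Lemma \ref{lem:flux}, on the event $\{X^n_t,X^n_{t'}\in Q\}$ we have
\[
|F^n_t-F^n_{t'}|\le|X^n_t-X^n_{t'}|\,g_n(X^n_{t'})+o(1)\qquad\text{in probability.}
\]
Here we used that $M^n$ and $\tilde g_n$ tend to zero. The variables $(\one_Qg_n)(X^n_{t'})$ are tight and do not depend on $t$. Let them converge in law jointly with $(X^n,F^n)$ along a further subsequence, and apply Fubini's theorem in $t$. We find that, almost surely on $\{X_{t'}\in Q\}$, there is $C<\infty$ with
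\begin{equation}\label{eq:lip}
|F_t-F_{t'}|\le C\,|X_t-X_{t'}|\qquad\text{for a.e.\ $t$ such that }X_t\in Q .
\end{equation}
This conclusion concerns only the law of $(X,F)$, so the further subsequence is irrelevant. By Fubini's theorem again, almost surely \eqref{eq:lip} holds for all boxes $Q$ and a.e.\ $t'$ with $X_{t'}\in Q$.

\emph{Step 2}. Fix such a path in $\cM$ and write $X_t=\gamma(\sigma_t)$. The passage time $\mathsf t(s):=\inf\{t:\sigma_t>s\}$ is finite and right-continuous, and $X_{\mathsf t(s)}=\gamma(s)$. Since $\sigma$ is Lipschitz and $\sigma_{\mathsf t(s)}=s$, the preimage under $\mathsf t$ of a null set is null.

Thus for a.e.\ $s>0$ there is a box $Q\ni\gamma(s)$ such that \eqref{eq:lip} holds with $t'=\mathsf t(s)$, and $s$ is a density point of $\gamma^{-1}(Q)$. This set is $\Lambda$-periodic. We can therefore choose $s_j\downarrow s+\Lambda$ in it so that the inequality in \eqref{eq:lip} holds at $t=\mathsf t(s_j)$. Letting $j\to\infty$,
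\[
F_{\mathsf t(s+\Lambda)}=F_{\mathsf t(s)} .
\]
A change of variables gives $\ell_t=\int_0^{\sigma_t}|u(\gamma)|^{-1}$. Hence
\[
\rho\,\bigl(\mathsf t(s+\Lambda)-\mathsf t(s)\bigr)=\int_0^\Lambda\frac{ds'}{|u(\gamma(s'))|}=:T_0\in(0,\infty).
\]
So $\rho>0$. With $T:=T_0/\rho$ we get $\mathsf t(s+\Lambda)=\mathsf t(s)+T$ for a.e.\ $s$, and then for all $s\ge0$ by right-continuity. Inverting, $\sigma_{t+T}=\sigma_t+\Lambda$ for $t>\mathsf t(0)$.

\emph{Step 3}. The events that the conclusion holds for the path $X_{m+\cdot}$ increase with $m\in\mathbb N$. By stationarity they all have the same probability, and by Step 2 their union has probability one.
\end{proof}

\section{Characterization of anomalous dissipation}\label{sec:char}

We say that a datum is \emph{conserved} along $\kappa_n$ if $\kappa_n\int_0^T\|\nabla\theta^{\kappa_n}_t\|^2dt\to0$ for every $T<\infty$.

\begin{proposition}\label{prop:sequence}
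For every sequence $\kappa_n\to0$ the following are equivalent.
\begin{enumerate}
\item[(a)] Every $\theta_0\in L^2$ is conserved along $\kappa_n$.
\item[(b)] $\one_S$ is conserved along $\kappa_n$.
\item[(c)] If $\varphi_n\in H^1$ have zero mean and $\|\varphi_n\|+\cE_n(\varphi_n)+\cE^*_n(\varphi_n)$ is bounded, then $\int_S\varphi_n\to0$.
\item[(d)] $\cE_n(J_n\one_S)\to0$.
\item[(e)] In every zero-noise limit along a subsequence of $\kappa_n$, the trajectory is almost surely periodic.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (a) implies (b).

(b)$\Rightarrow$(c). It suffices to argue along subsequences satisfying \eqref{eq:limit} with $f_n=\varphi_n$. The datum $\one_{S^c}=1-\one_S$ is conserved, so Lemma \ref{lem:conserved} gives
\[
-\int_S\varphi_n=\langle\one_{S^c},\varphi_n\rangle\to\EE[\one_{S^c}(X_0)\bar F].
\]
The first factor vanishes outside $\cM$. The second vanishes on $\cM$ by Lemma \ref{lem:nodrift}.

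(c)$\Rightarrow$(d). Take $\varphi_n:=J_n(1-J_n)\one_S=(1-J_n)J_n\one_S$. By Lemma \ref{lem:J}, the first expression bounds $\cE_n(\varphi_n)$ and the second bounds $\cE_n^*(\varphi_n)$. By the same lemma,
\[
\int_S\varphi_n=\langle J_n\one_S,(1-J_n)\one_S\rangle=\cE_n(J_n\one_S).
\]

(d)$\Rightarrow$(e). Let $\rho_n:=J_n\one_{S^c}=1-J_n\one_S$ and $f_n:=\one_{S^c}-\rho_n$. Then $\cE_n^*(f_n)=\cE_n(\rho_n)\to0$. By \eqref{eq:incr},
\[
F^n_t=\int_0^t\one_{S^c}(X^n_s)\,ds-t\rho_n(X^n_0)+o(1)\qquad\text{in }L^2(\PP).
\]
Given a zero-noise limit, pass to a further subsequence along which $(X^n,F^n,\rho_n(X^n_0))$ converges in law. Then $F_t=\ell_t-\rho t$, and Proposition \ref{prop:periodic} applies.

(e)$\Rightarrow$(a). Fix $\theta_0$ and $T$. It suffices to consider a subsequence along which $X^n$ converges in law to some $X$. Fix $m>0$. Let $Y^n$ have the same law as $X^n$, coincide with it on $[0,m]$, and be conditionally independent of it afterwards. The Markov property and the energy balance give the fluctuation--dissipation identity
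\begin{equation}\label{eq:fdr}
\EE\bigl|\theta_0(X^n_{m+T})-\theta_0(Y^n_{m+T})\bigr|^2=2\|\theta_0\|^2-2\|P_T\theta_0\|^2=4\kappa_n\int_0^T\|\nabla P_t\theta_0\|^2dt .
\end{equation}
The right-hand side does not depend on $m$.

In any joint limit $(X,Y)$, both paths are periodic and they agree on $[0,m]$. Suppose that they have periods $T_X,T_Y\le m/2$. For $t\in[0,T_X]$ we then have $X_{t+T_Y}=Y_{t+T_Y}=Y_t=X_t$. So $X$ is also $T_Y$-periodic, and $X=Y$. Consequently
\[
\PP(X\ne Y)\le\delta_m:=2\,\PP(X\text{ has no period in }(0,m/2]),
\]
and $\delta_m\to0$ as $m\to\infty$. The marginals are uniform, so the upper limit of \eqref{eq:fdr} is at most
\[
4\sup\Bigl\{\int_U\theta_0^2:\mathscr L^2(U)\le\delta_m\Bigr\}.
\]
This tends to zero as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (i), (iii), (iv) and (v) say that (a), (b), (d) and (e), respectively, fail along some sequence $\kappa_n\to0$. It remains to compare (ii) with (c).

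Suppose that (c) fails. Pass to a subsequence with $\liminf|\int_S\varphi_n|>0$, and let $\tau_n:=L^{-1}\varphi_n$. By Lemma \ref{lem:dual}, $a_n\lesssim\kappa_n^{-1/2}$ and $b_n\lesssim\kappa_n^{1/2}$. This is a Jordan chain of finite energy that charges $S$.

Conversely, given such a chain, set
\begin{equation}\label{eq:kappa}
\kappa_n:=b_n^2+(n+a_n^2)^{-1}\to0 .
\end{equation}
Then $\kappa_na_n^2\le a_n^2b_n^2+1$ and $b_n^2/\kappa_n\le1$. Hence $\cE_n(\varphi_n)$ is bounded, and so is $\cE_n^*(\varphi_n)$ by Lemma \ref{lem:dual}. Thus (c) fails.

Finally, $(\varphi_n,\tau_n)$ is a chain for $u$ if and only if $(\varphi_n,-\tau_n)$ is a chain for $-u$.
\end{proof}

\section{A geometric condition of Whitney type}\label{sec:whitney}

\subsection{Proof of the criterion}
We compare the flux of $u$ through $\Sigma_n$ with its flux through a fixed segment.

\begin{proof}[Proof of Theorem \ref{thm:whitney}]
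Along a subsequence, there are points $p_n,q_n\in\Sigma_n$ that converge to points $p,q$ with $H(p)<H(q)$. Choose a smooth function $G$ and a small $\epsilon_0>0$ such that $\Psi:=G(H)$ equals $0$ on $B_{2\epsilon_0}(p)$ and $1$ on $B_{2\epsilon_0}(q)$. Put $\epsilon:=r_n/10$ and $\kappa_n:=\epsilon^2$. Let $\eta_\epsilon$ be a radial mollifier on $\R^2$ supported in $B_\epsilon$. All implicit constants are independent of $n$, which is taken large.

\emph{Step 1}. Consider the closed squares of a grid of mesh $\epsilon$ that meet $\Sigma_n$. Since $\Sigma_n$ is connected, there is a sequence of distinct such squares, each touching the next, that leads from $p_n$ to $q_n$. Join their centres, and add one segment at each end to obtain a polygon from $p$ to $q$. This polygon has length $\lesssim\epsilon$ in every ball of radius $\epsilon$.

Let $V_n$ be the convolution of its tangent vector measure with $\eta_\epsilon$. Then
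\[
|V_n|\lesssim\epsilon^{-1},\qquad|\nabla V_n|\lesssim\epsilon^{-2},\qquad\dv V_n=\eta_\epsilon(\cdot-p)-\eta_\epsilon(\cdot-q).
\]
Define $V$ in the same way from the segment $[p,q]$ and $\eta_{\epsilon_0}$. Set
\[
f:=V\cdot\nabla\Psi,\qquad\varphi_n:=V_n\cdot\nabla(\Psi*\eta_\epsilon),\qquad d_n:=\Psi-\Psi*\eta_\epsilon .
\]
The function $f$ is bounded and vanishes a.e.\ on $S$. Moreover $\int f=-\int\Psi\dv V=1$.

\emph{Step 2}. We bound $\cE_n(\varphi_n)$. Each $x\in\operatorname{supp}V_n$ lies either in $B_{\epsilon_0}(p)\cup B_{\epsilon_0}(q)$, where $\varphi_n=d_n=0$, or within distance $3\epsilon$ of $\Sigma_n$. In the second case $\osc_{B_\epsilon(x)}H\lesssim\epsilon^2$. It follows that
\[
|\varphi_n|\lesssim1,\qquad|\nabla\varphi_n|\lesssim\epsilon^{-1},\qquad|d_nV_n|\lesssim\epsilon .
\]
Likewise, on $\operatorname{supp}\varphi_n$ the function $\hat H:=H*\eta_\epsilon$ satisfies $|H-\hat H|\lesssim\epsilon^2$ and $|\nabla\hat H|\lesssim\epsilon$. Therefore
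\[
|\langle A\varphi_n,\psi\rangle|=\Bigl|\int(H-\hat H)\,\nabla^\perp\psi\cdot\nabla\varphi_n+\int\varphi_n\,\nabla^\perp\hat H\cdot\nabla\psi\Bigr|\lesssim\epsilon\|\nabla\psi\| ,
\]
and $\cE_n(\varphi_n)\lesssim1$.

If $x\notin S$, the bound $\osc_{B_\epsilon(x)}H\lesssim\epsilon^2$ fails for large $n$, so $\varphi_n(x)=0$. By dominated convergence, $\langle f,\varphi_n\rangle\to0$.

\emph{Step 3}. We bound $\cE_n^*(\varphi_n-f)$. The radial solution of $\dv Y=\eta_\epsilon-\eta_{\epsilon_0}$ is supported in $B_{\epsilon_0}$ and satisfies $|Y|\lesssim\epsilon^{-1}$. The field $V_n-V-Y(\cdot-p)+Y(\cdot-q)$ is divergence-free and supported in a disc of radius less than $1/2$. It therefore equals $\nabla^\perp U_n$, with $\|U_n\|+\|\nabla U_n\|\lesssim\epsilon^{-1}$.

Now $\nabla\Psi$ vanishes on the supports of the two translates of $Y$, and $d_n\dv V_n=0$. Hence
\[
\varphi_n-f=\nabla^\perp U_n\cdot\nabla\Psi-V_n\cdot\nabla d_n=-A\bigl(G'(H)U_n\bigr)-\dv(d_nV_n).
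\]
Lemma \ref{lem:dual} with $\tau_0=-G'(H)U_n$ gives $\cE^*_n(\varphi_n-f)\lesssim1$.

\emph{Step 4}. Suppose that the datum $f$ is conserved along $\kappa_n$. Take a limit \eqref{eq:limit} with $f_n=\varphi_n$. Lemma \ref{lem:nodrift}, applied to $\varphi_n-f$, shows that $\bar F=\bar f$ on $\cM$. Outside $\cM$ we have $f(X_0)=0$. By Lemma \ref{lem:conserved} and \eqref{eq:inv},
\[
0=\lim_n\langle f,\varphi_n\rangle=\EE[f(X_0)\bar F]=\EE[f(X_0)\bar f]=\EE[\bar f^{\,2}]\ge\Bigl(\int f\Bigr)^2=1 .
\]
This is a contradiction.
\end{proof}

\subsection{An example}\label{ssec:example}
The existence of H\"older fields with anomalous dissipation is due to \cite{JS24}. We include the following construction to show that Theorem \ref{thm:whitney} has content in that class. It is in the spirit of the iterative examples of \cite{Wh35,ABC13,JS24}.

\begin{proposition}
There is $H\in\bigcap_{\alpha<1}C^{1,\alpha}(\TT^2)$ that satisfies the hypothesis of Theorem \ref{thm:whitney}.
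\end{proposition}

\begin{proof}
Fix a smooth non-decreasing function $\Theta$, equal to $0$ on $(-\infty,0]$, with $\Theta(1-t)=1-\Theta(t)$. A \emph{rod} for a function, with parameters $(l,w,m)$, is a rectangle that reads $[0,w]\times[0,l]$ in suitable orthonormal coordinates $(x,y)$, such that the function equals $c+m\Theta(y/l)$ on the extended rectangle $[0,w]\times[-w,l+w]$. Its \emph{axis} is $\{w/2\}\times[-w/2,l+w/2]$.

We construct smooth functions $H_n$, finite families of rods for $H_n$ with parameters $(l_n,w_n,m_n)$ and non-overlapping extended rectangles, and paths $\Sigma_n$ with fixed endpoints. They satisfy:
\begin{itemize}
\item[($*$)] each $z\in\Sigma_n$ either lies on an axis, or else $B_{w_n/4}(z)$ meets no rod and $H_n$ is constant on it.
\end{itemize}
We start from a single rod with $l_0=w_0=1/10$ and $m_0=1$, and we let $\Sigma_0$ be its axis.

\emph{Step 1}. Let $\varepsilon:=(n+10)^{-2}$, and omit the index $n$ from the parameters. Put $\nu:=\lceil l/(\varepsilon w)\rceil$, $d:=l/\nu$, and
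\[
l':=(1-6\varepsilon)w,\qquad w':=(1-2\varepsilon)d,\qquad m':=m/\nu .
\]
Let $\pi_j(x):=\Theta((x-3\varepsilon w)/l')$ for even $j$, and $\pi_j:=1-\pi_0$ for odd $j$. Define
\[
Z(x,y):=\frac1\nu\sum_{j=0}^{\nu-1}\Bigl[\pi_j(x)\,\Theta\Bigl(\frac{y-jd}{\varepsilon d}\Bigr)+(1-\pi_j(x))\,\Theta\Bigl(\frac{y-(j+1-\varepsilon)d}{\varepsilon d}\Bigr)\Bigr].
\]
Then $Z=0$ for $y\le0$, $Z=1$ for $y\ge l$, and $|Z-y/l|\le1/\nu$ in between. Let $\chi(x)$ be a cutoff supported in $(0,w)$ and equal to $1$ on $[\varepsilon w,(1-\varepsilon)w]$, with the natural derivative bounds. In each rod put
\[
H_{n+1}:=H_n+m\,\chi(x)\bigl(Z(x,y)-\Theta(y/l)\bigr),
\]
and elsewhere put $H_{n+1}:=H_n$.

For $y\in[(j+\varepsilon)d,(j+1-\varepsilon)d]$ we have $Z=(j+\pi_j(x))/\nu$. The parts of these strips with $3\varepsilon w\le x\le(1-3\varepsilon)w$ are therefore rods for $H_{n+1}$ with parameters $(l',w',m')$. They form the new family.

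In the right margin $x\ge(1-3\varepsilon)w$, the function $Z$ is constant for $y\in[(j+\varepsilon)d,(j+2-\varepsilon)d]$ whenever $j$ is even. In the left margin $x\le3\varepsilon w$ the same holds for odd $j$, including $j=-1$.

Replace each old axis by a serpentine with the same endpoints. It runs along $y=-w/2$ to $x=2\varepsilon w$, and then up to $y=d/2$. It follows the lines $y=(j+\frac12)d$ in order, turning alternately along $x=(1-2\varepsilon)w$ and $x=2\varepsilon w$. After the last strip it continues up to $y=l+w/2$ and returns to $x=w/2$. Since $w'\le\varepsilon w$, the resulting path $\Sigma_{n+1}$ satisfies ($*$).

\emph{Step 2}. We have $w_{n+1}\asymp\varepsilon_nw_n$, $w_{n+1}\le w_n/100$ and $l_{n+1}\asymp w_n$. Also $m_n\asymp l_nw_n$, because $\sum\varepsilon_n<\infty$. Thus
\[
\|H_{n+1}-H_n\|_{C^0}\le m_n\lesssim\varepsilon_n^{-1}w_n^2,\qquad
\|H_{n+1}-H_n\|_{C^2}\lesssim m_n(\varepsilon_n^2w_n)^{-2}\lesssim\varepsilon_n^{-5}.
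\]
By interpolation the $C^{1,\alpha}$ norm of the increment is $O(\varepsilon_n^{-5}w_n^{1-\alpha})$. So $H_n$ converges to a limit $H$ in $C^{1,\alpha}$ for every $\alpha<1$.

The values of $H$ at the endpoints of $\Sigma_n$ differ by $1$. Take $r_n:=w_n/4$ and $z\in\Sigma_n$. If $z$ is not on an axis, then $H$ is constant on $B_{r_n}(z)$. Otherwise $\chi=1$ on this ball, so $H=c+m_nZ+O(m_{n+1})$ there, and
\[
\osc_{B_{r_n}(z)}H\lesssim m_nw_n/l_n+m_{n+1}\lesssim r_n^2 .\qedhere
\]
\end{proof}

\section{Selection of the canonical flow}\label{sec:selection}

The projection $\Pi$ is the conditional expectation with respect to the $\sigma$-algebra $\mathcal I$ of Borel sets that contain or avoid each streamline. In particular $\Pi f=f$ a.e.\ outside $E$. In every zero-noise limit, $\Pi f(X_t)$ is constant in time.

\begin{lemma}\label{lem:positive}
If $k\in L^2$ is non-negative, and positive on $S^c$, then $\Pi k>0$ a.e.\ on $E$.
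\end{lemma}

\begin{proof}
The set $U:=\{\Pi k=0\}\in\mathcal I$ meets $S^c$ in a null set. By the coarea formula, $\mathscr H^1(U\cap H^{-1}(h))=0$ for a.e.\ $h$, and $U$ contains no streamline at such a level. So $H$ maps $U\cap E$ into a null subset of $\R\setminus N$. Outside $N$ the measure $H_\sharp\mathscr L^2$ is absolutely continuous, hence $\mathscr L^2(U\cap E)=0$.
\end{proof}

\begin{lemma}\label{lem:unique}
Any two canonical zero-noise limits have the same law.
\end{lemma}

\begin{proof}
Couple them so that they start at the same point. Testing with countably many continuous functions, we see that almost surely the two paths have the same normalized occupation measure $\mu$. If $\mu$ is a Dirac mass, both are constant.

Otherwise both go around the same streamline $\gamma$. We use the notation of the proof of Proposition \ref{prop:periodic}. The period $T$ is determined by $T\mu(S^c)=T_0$. The passage times satisfy $\mathsf t(s)-\mathsf t(0)=T\mu(\gamma((0,s]))$ for $0\le s<\Lambda$. Hence the two paths agree up to a time shift, and every bounded functional has the same average over their time shifts. By stationarity the two laws coincide.
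\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selection}]
\emph{Step 1}. Assume that all steady states of finite energy are constant along streamlines. Consider a zero-noise limit along $\kappa_n$. Let $f\in L^2$ and $k:=f-\Pi f$.

By Lemma \ref{lem:J} the functions $J_nk$ have bounded energy. Their weak limit points are therefore steady states of finite energy, and so are orthogonal to $k$. Hence
\[
\|J_nk\|^2+\cE_n(J_nk)=\langle k,J_nk\rangle\to0 .
\]
The sequence $f_n:=k-J_nk$ thus converges to $k$ in $L^2$ and has $\cE^*_n(f_n)\to0$. In the limit \eqref{eq:limit},
\[
F_t=\int_0^tf(X_s)\,ds-t\,\Pi f(X_0).
\]

Taking $f=\one_{S^c}$, Proposition \ref{prop:periodic} shows that $X$ is constant or periodic with one revolution per period. For general $f$, Lemma \ref{lem:nodrift} gives $\bar f=\Pi f(X_0)$ on $\cM$.

It remains to treat $\cM^c$. The non-negative variables $\overline{\one_{S^c}}$ and $\Pi\one_{S^c}(X_0)$ have the same mean and agree on $\cM$, and the first vanishes outside $\cM$. So the second vanishes outside $\cM$ too. By Lemma \ref{lem:positive}, $X_0\notin E$ there, and $\Pi f(X_0)=f(X_0)=\bar f$. The limit is therefore canonical.

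\emph{Step 2}. Assume that all zero-noise limits are canonical. Let $\varphi$ be a steady state of finite energy, with approximating sequence $\varphi_n$.

Along a subsequence, $b_n:=\|A\varphi_n\|_{-1}\to0$. This is clear if $a_n:=\|\nabla\varphi_n\|$ is unbounded. If $a_n$ is bounded, then $\varphi_n\to\varphi$ strongly and $b_n\le\|u\|_{L^\infty}\|\varphi_n-\varphi\|$. With $\kappa_n$ as in \eqref{eq:kappa}, the energies $\cE_n(\varphi_n)$ are bounded. Pass to a zero-noise limit $X$ along a subsequence of $\kappa_n$.

By Lemma \ref{lem:positive}, the sets
\[
U_m:=\bigl\{x\in E:\ \mathscr H^1(H^{-1}(H(x)))\le m,\ \Pi|u|(x)\ge1/m\bigr\}\in\mathcal I
\]
exhaust $E$ up to a null set. It thus suffices to show that $\varphi$ is orthogonal to $k:=(f-\Pi f)\one_{U_m}$ for every bounded $f$ and every $m$.

A trajectory in $U_m$ has period $\Lambda/\overline{|u|}\le m^2$, and $\bar k=0$. Hence $|\int_0^tk(X_s)\,ds|\le m^2\|k\|_{L^\infty}$ for all $t$. For $\lambda>0$ let $v_n:=(\lambda+L)^{-1}k$, with diffusivity $\kappa_n$. Then
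\begin{align*}
\lambda\|v_n\|^2+\kappa_n\|\nabla v_n\|^2=\langle k,v_n\rangle
&\to\int_0^\infty e^{-\lambda t}\,\EE[k(X_0)k(X_t)]\,dt\\
&=\frac{\lambda^2}2\int_0^\infty e^{-\lambda t}\,\EE\Bigl(\int_0^tk(X_s)\,ds\Bigr)^2dt\le C\lambda ,
\end{align*}
with $C$ independent of $\lambda$. By \eqref{eq:EL}, for $\lambda\le1$,
\[
|\langle k,\varphi\rangle|=\lim_n\bigl|\lambda\langle v_n,\varphi_n\rangle+\langle Lv_n,\varphi_n\rangle\bigr|\lesssim\sqrt\lambda .
\]
Letting $\lambda\to0$ gives $\langle k,\varphi\rangle=0$.

\emph{Step 3}. Suppose that the equivalent conditions hold. By tightness and Lemma \ref{lem:unique}, the diffusions \eqref{eq:sde} converge in law to a single process $X$ as $\kappa\downarrow0$. Hence $\langle\theta^\kappa_t,k\rangle\to\EE[k(X_0)\theta_0(X_t)]$ for all $\theta_0,k\in L^2$. The trajectories of $X$ are periodic, so Theorem \ref{thm:main} excludes anomalous dissipation.
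\end{proof}

\end{document}
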